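# Modular compactifications of the universal Hitchin system: classification and cohomological invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study compactifications of the universal moduli space of rank $r$ Higgs bundles over the whole of $\overline{\mathcal M}_{g,n}$, for Higgs fields with values in the $k$-th power of the log-canonical bundle. We define V-functions of rank $r$ and show that each of them gives a fine moduli space which is proper over the Hitchin base. For $k\ge4$ we prove that there are no other fine modular compactifications. For $g\ge2$ and every $k\ge1$, hence in particular for the usual Hitchin system, we prove that the associated smooth moduli spaces of Gieseker Higgs bundles all have the same cohomology, perverse filtration and Hodge numbers, whatever the degree and the V-function. In rank one we recover the classification and the cohomological invariance of fine compactified universal Jacobians.

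## 1. Introduction

We work over $\mathbb C$. Fix $(g,n)$ with $2g-2+n>0$ and integers $r,k\ge1$. On a stable pointed curve $(C,p_1,\dots,p_n)$ set
$$\omega^{\log}=\omega_C(\textstyle\sum p_i),\qquad L=(\omega^{\log})^{\otimes k}.$$
The *universal Hitchin base* $\mathcal B\to\overline{\mathcal M}_{g,n}$ is the vector bundle with fibers $\bigoplus_{i=1}^rH^0(C,L^i)$. A point $b\in\mathcal B$ is a monic polynomial of degree $r$, and it cuts out a spectral curve $\Sigma_b\subset\operatorname{Tot}(L)$.

Let $\mathcal H^\chi\to\mathcal B$ be the stack of pairs $(E,\phi:E\to E\otimes L)$ such that $E$ is torsion-free of rank $r$ on every component, $\chi(E)=\chi$, and $\phi$ has characteristic polynomial $b$ on the smooth locus of $C$. Over the dense open $\mathcal B^{\rm sm}$ where $\Sigma_b$ is smooth, $\mathcal H^\chi$ is the relative Jacobian stack of the spectral curves.

A **fine compactified universal Hitchin system** is a non-empty open substack of $\mathcal H^\chi$ which consists of simple objects and whose $\mathbb G_m$-rigidification is proper over $\mathcal B$. We want to list these substacks and to compare their cohomology.

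### History and applications

In rank one, $\mathcal H^\chi$ is a vector bundle over the stack of rank one torsion-free sheaves. Compactified universal Jacobians were built from polarizations by Caporaso [Cap] and Kass–Pagani [KP], among others. Pagani–Tommasi [PT] and Viviani [Viv] found the correct combinatorial notion of stability, Fava classified the fine compactifications, and Fava–Pagani–Viviani [FPV] classified all of them. The fine ones all have the same cohomology. This follows from the support theorem of [MSV], see [FPV, Cor. B], and it has a combinatorial proof in [PPSW], where an extension to higher rank is asked for in the setting of vector bundles.

In higher rank, particular compactifications are known. They are due to Pandharipande [Pan] for vector bundles, and to Balaji–Barik–Nagaraj [BBN] and Donagi–Fernandez Herrero [DH] for Higgs bundles. On a *fixed smooth* curve, exotic compact moduli of sheaves are excluded in [FHWZ], and the degree independence of the cohomology of coprime Higgs moduli spaces is proved in [GWZ] and [Mel].

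### Our results

A *weight* on a stable graph $\Gamma$ of type $(g,n)$ is a function $m:V(\Gamma)\to\{0,\dots,r\}$. We write $\mathbf r$ for the constant weight $r$, and $m^c=\mathbf r-m$. A weight is *connected* if its support is non-empty and connected, and *biconnected* if $m$ and $m^c$ are both connected. The *type* of $(\Gamma,m)$ is the weighted graph obtained by contracting every edge whose endpoints have the same weight.

The **stability domain** $\mathbb D^r_{g,n}$ is the finite set of types of biconnected weights. A **V-function** of rank $r$ and characteristic $\chi$ is a map $\sigma:\mathbb D^r_{g,n}\to\mathbb Z$ such that, on every stable graph:

1. $\sigma(m)+\sigma(m^c)=\chi+1$ for every biconnected $m$;
2. $\sigma(m_1)+\sigma(m_2)+\sigma(m_3)-\chi\in\{1,2\}$ whenever the $m_i$ are biconnected and add up to $\mathbf r$.

For $r=1$ these are the *general* V-functions of [FPV]. For $r\ge2$ a type can have one vertex, or many.

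A point $E$ of $\mathcal H^\chi$ is *$\sigma$-stable* if $\chi(Q)\ge\sigma(m(Q))$ for every Higgs quotient $Q$ whose multirank $m(Q)$ is biconnected.

**Theorem A.** *For every $k\ge1$ and every V-function $\sigma$, the $\sigma$-stable objects form a fine compactified universal Hitchin system $\mathcal H(\sigma)$.*

**Theorem B.** *For $k\ge4$, the map $\sigma\mapsto\mathcal H(\sigma)$ is a bijection*
$$\{\text{V-functions of rank } r\}\xrightarrow{\ \cong\ }\{\text{fine compactified universal Hitchin systems of rank } r\}.$$

In particular, for $k\ge4$, fine compactifications of characteristic $\chi$ exist exactly when $\chi$ is prime to $r$ and, if $n=0$, to $2g-2$ (Proposition 2.2). They do not all come from polarizations (Example 2.3).

The spaces of Theorem A are singular in general. Replacing torsion-free sheaves by Gieseker bundles on semistable curves, as in [DH], gives Deligne–Mumford stacks with proper Hitchin maps $h_\sigma:G(\sigma)\to\mathcal B$.

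**Theorem C.** *Let $g\ge2$ and $k\ge1$, and let $\sigma_1,\sigma_2$ be V-functions of rank $r$, possibly of different characteristics. Then the stacks $G(\sigma_i)$ are smooth and*
$$Rh_{\sigma_1*}\mathbb C\cong Rh_{\sigma_2*}\mathbb C .$$
*Hence $H^*(G(\sigma_1),\mathbb C)\cong H^*(G(\sigma_2),\mathbb C)$ as graded $H^*(\overline{\mathcal M}_{g,n},\mathbb C)$-modules, compatibly with the perverse filtrations. Both cohomologies are pure, with the same Hodge numbers.*

For $r\ge2$ the map $h_\sigma$ does not have full support (Remark 5.2), so the rank one argument does not apply. We use instead the $p$-adic method of [GWZ]; see also [COW].

Theorem A is proved by a version of Langton's algorithm [Lan] that needs no slope function. For Theorem B, the rank one theory determines a compactification over the locus of nodal spectral curves. We show, by letting eigenvalues collide over a node, that the resulting stability condition sees only multiranks. We then show that instability on an arbitrary spectral curve, possibly non-reduced, survives a deformation to a nodal one.

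### Open questions

1. Does Theorem B hold for $k\le3$? Our proof does not cover this range. For $k=1$, the residue theorem forces non-nodal singularities on some of the spectral curves that we use.
2. We treat only fine compactifications. What are the non-fine ones, which [FPV] classifies in rank one?
3. Are the stacks $G(\sigma)$ derived equivalent?

### Outline of the paper

Section 2 contains the combinatorics of V-functions. Theorems A, B and C are proved in Sections 3, 4 and 5.

## Notation

A *Higgs sheaf* on $C$ is a coherent sheaf $F$ with a map $F\to F\otimes L$, or equivalently a properly supported coherent sheaf on $\operatorname{Tot}(L)$. Morphisms, subobjects and quotients are always taken in this abelian category. The *class* of $F$ is $[F]=(m(F),\chi(F))$, where $m(F)$ lists the ranks on the components of $C$. By Cayley–Hamilton, $\mathcal H^\chi$ is a closed substack of the stack of pure one-dimensional sheaves on the projective family $\Sigma/\mathcal B$.

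A torsion-free Higgs sheaf is the direct sum of its restrictions to the connected components of its support. A flat specialization preserves $\chi(F)$ and the type of $m(F)$.

For a sheaf $I$ on a reduced curve and a subcurve $Y$, we write $I_Y$ for $I|_Y$ modulo torsion. We call $Y$ biconnected if it and its complementary subcurve $Y^c$ are connected.

## 2. V-functions of higher rank

This section collects the numerical consequences of the two axioms. Fix a V-function $\sigma$ of characteristic $\chi$ and a stable graph.

Let $m\ne\mathbf r$ be connected, and write $m^c=w_1+\dots+w_s$ according to the connected components of its support. Each $w_j$ is biconnected, because the graph is connected. As is done in rank one in [FPV1], we extend $\sigma$ to such $m$ by
$$\sigma(m):=\chi-\sum_j(\sigma(w_j)-1).\tag{2.1}$$
By axiom 1, this agrees with the given value when $m$ is biconnected.

**Lemma 2.1.**

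1. *If $\mathbf r=m_1+\dots+m_t$ with $t\ge2$ and all $m_i$ biconnected, then $1\le\sum\sigma(m_i)-\chi\le t-1$.*
2. *The lower bound in (1) still holds if the $m_i$ are only connected.*
3. *If $m_1$, $m_2$ and $m_1+m_2\neq\mathbf r$ are connected weights, then $\sigma(m_1+m_2)\ge\sigma(m_1)+\sigma(m_2)-1$.*

*Proof.* To a decomposition $\mathbf r=\sum m_i$ into connected weights, attach the graph $H$ in which $i$ and $j$ are adjacent if $m_i+m_j$ is connected. For a set $J$ of vertices, the components of $m_J=\sum_{j\in J}m_j$ correspond to those of the induced subgraph on $J$.

(1) Here $H$ is connected and has no cut vertex. So its vertices can be numbered in such a way that all initial and final segments are connected (an $st$-numbering). Put $n_j=m_1+\dots+m_j$. The axioms give
$$\sigma(n_{j-1})+\sigma(m_j)-\sigma(n_j)\in\{0,1\}\quad(2\le j\le t-1),\qquad\sigma(n_{t-1})+\sigma(m_t)=\chi+1.$$
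Adding these proves (1).

(2) We induct on $t$. By (1), we may assume that $H$ has a cut vertex $i$. Split the remaining vertices into non-empty sets $J,J'$ with no edge between them. By (2.1),
$$\sigma(m_i)=\sigma(m_i+m_J)+\sigma(m_i+m_{J'})-\chi.$$
Apply the induction hypothesis to the two decompositions obtained by merging $i$ with $J$ and with $J'$. This gives $\sum_j\sigma(m_j)\ge2(\chi+1)-\chi$.

(3) Let $w_j$ be the components of $(m_1+m_2)^c$, and form $H$ from $m_1$, $m_2$ and the $w_j$. For $i=1,2$, let $J_i$ index the $w_j$ adjacent only to $m_i$, and let $J_0$ index those adjacent to both. The weights $n_i=m_i+w_{J_i}$ are biconnected, and
$$\sigma(m_i)=\sigma(n_i)-\sum_{j\in J_i}(\sigma(w_j)-1).$$
The claim therefore reads $\sigma(n_1)+\sigma(n_2)+\sum_{J_0}\sigma(w_j)\le\chi+|J_0|+1$, which is the upper bound in (1). ∎

Call a class $(m,c)$ *heavy* if $m\ne\mathbf r$ is a connected weight and $c\ge\sigma(m)$. Let $P$ be the monoid generated by the heavy classes and by $(0,1)$. Specialization of curves maps $P$ into $P$. Lemma 2.1(2) says that
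$$(\mathbf r,\chi)\notin P.\tag{2.2}$$

Let $\Phi$ be an $\mathbb R$-line bundle of relative degree $\chi/r$ on the universal curve, and set $\Phi(m)=\sum_vm_v\deg_v\Phi$. If no biconnected $m$ has $\Phi(m)\in\mathbb Z$, then $\lceil\Phi\rceil$ is a V-function. We call such V-functions *classical*.

**Proposition 2.2.** *V-functions of characteristic $\chi$ exist if and only if $\chi$ is prime to $r$ and, when $n=0$, to $2g-2$. On a smooth curve, $\sigma$-stability is slope stability.*

*Proof.* Consider the graph with one vertex and no edges. For $0<m<r$ write $r=qm+t$ with $0\le t<m$. Lemma 2.1(1) gives
$$1\le q\sigma(m)-\chi\le q-1\ \text{ if }t=0,\qquad1\le q\sigma(m)+\sigma(t)-\chi\le q\ \text{ if }t>0.$$
The first case shows that no divisor $q\ge2$ of $r$ divides $\chi$. The inequalities determine $\sigma(m)$ by induction on $m$, and $\lceil m\chi/r\rceil$ satisfies them. This proves the last assertion.

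Restricting $\sigma$ to weights with values in $\{0,r\}$ gives a general V-function of rank one. For $n=0$ this forces $\gcd(\chi,2g-2)=1$, by [FPV, Cor. 7.5].

Conversely, take $\Phi=\frac{\chi}{r(2g-2)}\omega$ if $n=0$. If $n\geq1$, take $\Phi=\frac\chi rp_1+\varepsilon\big(\omega^{\log}-(2g-2+n)p_1\big)$ with $0<\varepsilon\ll1$. ∎

**Example 2.3.** Let $g\ge3$, $n\ge2$, $r\ge2$ and $\gcd(\chi,r)=1$. Consider graphs with vertices $v_1,v_2,v_3$ of weights $r,1,0$, where $v_1,v_2$ have genus $0$, $v_1$ carries $p_1$, and $v_3$ carries the other markings. Take $(2,1,1)$ or $(1,2,2)$ edges between the pairs $(v_1v_2,v_2v_3,v_1v_3)$. The two resulting types $m',m''$ have no separating edges and satisfy $\omega(m')=\omega(m'')=r+1$. Hence $\Phi(m')=\Phi(m'')$ for all $\Phi$.

Choose $\Phi$ very general subject to $\Phi(m')=0$. Call a biconnected $m$ *tied* if $\Phi(m)\in\mathbb Z$. As a functional on line bundles, a tied $m$ equals $\lambda m'+\mu\deg$. Evaluating on $p_1,p_2,\omega$ gives $\lambda\in\{0,\pm1\}$, and $\lambda=0$ is excluded by coprimality. So $m$ defines the same functional as $m'$ or as $m'^c$.

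It follows that no triple as in axiom 2 contains two tied weights. We therefore get a V-function from $\lceil\Phi\rceil$ by adding $1$ on one member, chosen freely, of each tied complementary pair. Any choice with $\sigma(m')\ne\sigma(m'')$ is non-classical.

## 3. V-compactified universal Hitchin systems

In this section we prove Theorem A. Let $\mathsf T$ be the class of Higgs sheaves all of whose quotients have class in $P$. It contains the sheaves of finite length, and it is closed under quotients and extensions.

**Lemma 3.1.** *Let $E$ be a geometric point of $\mathcal H^\chi$.*

1. *If $E$ is $\sigma$-stable and $0\ne A\subseteq E$, then $[E/A]\in P$ and $[A]\notin P$.*
2. *If $E$ is not $\sigma$-stable, it has a non-zero saturated subobject $A\in\mathsf T$ with $\operatorname{Hom}(A,E/A)=0$.*

*Proof.* (1) Modulo torsion, $E/A$ is a direct sum of quotients $Q$ with $m(Q)\neq\mathbf r$ connected. The kernel of $E\to Q$ is a direct sum of sheaves $K_j$ whose multiranks are the components $w_j$ of $m(Q)^c$. Stability gives $\chi(K_j)\le\sigma(w_j)-1$, so $Q$ is heavy by (2.1). Thus $[E/A]\in P$, and $[A]\notin P$ by (2.2).

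(2) The kernel of a destabilizing quotient is heavy. Choose a heavy subobject $A_0$ of minimal multirank. We claim that $A_0\in\mathsf T$.

It suffices to show that every torsion-free quotient $Q$ of $A_0$ with connected multirank is heavy. Decompose the kernel as $\bigoplus K_j$, according to the components of its support. By minimality, no $K_j$ is heavy. Each $m(Q)+m(K_1)+\dots+m(K_j)$ is connected, so Lemma 2.1(3) gives
$$\chi(Q)\ge\sigma(m(A_0))-\sum_j\big(\sigma(m(K_j))-1\big)\ge\sigma(m(Q)).$$
This proves the claim.

Now let $A$ be the largest subobject of $E$ lying in $\mathsf T$. Then $A\neq0$, and $E/A$ has no non-zero subobject in $\mathsf T$. Hence $E/A$ is torsion-free and $\operatorname{Hom}(A,E/A)=0$. ∎

**Corollary 3.2.** *Let $E,E'$ be $\sigma$-stable on $C$, and let $N$ be a line bundle of non-negative degree on each component. Then every non-zero morphism $E\otimes N\to E'$ is an isomorphism. In particular there is none if $\deg N>0$.*

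*Proof.* The image is $Q\otimes N$ for a quotient $Q$ of $E$. If $Q\ne E$, then $[Q]\in P$, so $[Q\otimes N]\in P$. This contradicts Lemma 3.1(1) for $E'$. So the map is injective, and we conclude by comparing Euler characteristics. ∎

*Proof of Theorem A.* By Grothendieck's lemma [HL, 1.7.9], the unstable locus is constructible in any family of finite type. It is closed under specialization, because quotients have flat limits. So $\mathcal H(\sigma)$ is open, and it contains all the points over $\mathcal B^{\rm sm}$.

By Lemma 3.1(1), the Euler characteristics of quotients of stable objects are uniformly bounded below. So $\mathcal H(\sigma)$ is of finite type [Sim, Thm. 1.1].

By Corollary 3.2, stable objects are simple. The same corollary gives separatedness: over a discrete valuation ring, a generic isomorphism between two stable families can be rescaled so that it extends with non-zero reduction, and it is then an isomorphism.

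It remains to construct limits. Let $R$ be a complete discrete valuation ring with uniformizer $\varpi$ and algebraically closed residue field. Fix $\operatorname{Spec}R\to\mathcal B$ and a stable object $E_\eta$ over the generic point. A *lattice* is an $R$-flat coherent extension $\Lambda\subset E_\eta$ on $\Sigma_R$ with torsion-free special fiber. Lattices exist: take any flat coherent extension, remove the embedded points of its special fiber from $\Sigma_R$, and push forward.

Suppose that no lattice has a stable special fiber.

**Step I: an infinite chain of lattices.** Given a lattice $\Lambda$, Lemma 3.1(2) provides a non-zero saturated $A\subset\varpi^{-1}\Lambda/\Lambda$ lying in $\mathsf T$. The preimage of $A$ is again a lattice. We obtain a chain $\Lambda_0\subsetneq\Lambda_1\subsetneq\cdots$.

Define classes of $\varpi$-power torsion sheaves by dévissage. Then every quotient of $T=\Lambda_i/\Lambda_0$ has class in $P$.

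Multiplication by $\varpi^{j+1}$ identifies $K_j=T[\varpi^{j+1}]/T[\varpi^j]$ with a subobject of $E_0=\Lambda_0/\varpi\Lambda_0$, and $K_0\supseteq K_1\supseteq\cdots$. Since $T/T[\varpi^j]\cong\varpi^jT$, we have
$$[K_j]=[\varpi^jT/\varpi^{j+1}T]\in P.$$

**Step II: the chain produces a quotient of $E_\eta$.** Classes in $P$ of multirank at most $\mathbf r$ have $\chi$ bounded below, and subobjects of $E_0$ have $\chi$ bounded above. So the classes $[K_j]$ lie in a finite set independent of $i$. The number of non-zero $K_j$ tends to infinity with $i$, and nested subobjects with the same class are equal. Hence, for every $N$, there are $i$ and $j$ such that
$$K:=K_j=\dots=K_{j+N-1}\ne0.$$

Consider the subobject $T[\varpi^{j+N}]/T[\varpi^j]$ of $\varpi^{-j-N}\Lambda_0/\varpi^{-j}\Lambda_0\cong\Lambda_0/\varpi^N\Lambda_0$. All the $\varpi$-adic graded pieces of the corresponding quotient equal $E_0/K$, so this quotient is flat over $R/\varpi^N$. Thus $E_0/K$ lifts to an $R/\varpi^N$-point of the relative Quot scheme of $\Lambda_0$.

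Only finitely many Hilbert polynomials occur. So, on the relevant part of the Quot scheme, the ideal of $\varpi$-power torsion is killed by a fixed power $\varpi^{N_0}$. For $N>N_0$ this ideal vanishes at the point $E_0/K$, which therefore lies in the closure of the generic fiber.

After extending $R$, the sheaf $E_0/K$ is thus the flat limit of a proper quotient of $E_\eta$. Lemma 3.1(1) gives $[E_0/K]\in P$. Together with $[K]\in P$, this contradicts (2.2). ∎

## 4. The classification

In this section $k\ge4$, and we prove Theorem B. Let $\mathcal B^\circ\subset\mathcal B$ be the open locus where $\Sigma_b$ is nodal and is étale over the nodes of $C$. Over $\mathcal B^\circ$, the stack $\mathcal H^\chi$ is the stack of rank one torsion-free sheaves on $\Sigma$, and it is flat over $\mathcal B^\circ$.

We use the following results in rank one.

**Fact 4.1.**

1. ([FPV, Thm. 2.4], based on [PT] and [Viv, Thm. D].) *Consider a family of connected nodal curves whose smooth fibers are dense. Every fine compactified Jacobian of it is defined by inequalities $\chi(I_Y)\ge\mathfrak s_Y$, where $Y$ runs over the biconnected subcurves of the geometric fibers. The integers $\mathfrak s_Y$ are invariant under specialization of $Y$, and on each fiber they satisfy axioms 1 and 2 with $r=1$.*
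2. ([Viv, Thm. E].) *For every spanning tree of the dual graph of a fiber, this compactified Jacobian contains a sheaf which is free exactly at the nodes of the tree.*
3. ([MRV, Thm. 2.3].) *A simple rank one torsion-free sheaf on a reduced curve with planar singularities is a limit of line bundles on that curve.*

If the tree in (2) has a single edge between $Y$ and $Y^c$, the corresponding sheaf $I$ has $\chi(I_Y)+\chi(I_{Y^c})=\chi+1$. Hence
$$\chi(I_Y)=\mathfrak s_Y\quad\text{and}\quad\chi(I_{Y^c})=\mathfrak s_{Y^c}.\tag{4.1}$$

### 4.1. Deforming to nodal spectral curves

Let $X$ be a component, of genus $h$, of the normalization $\nu:\tilde C\to C$. Let $Z\subset X$ be the preimage of the nodes, or any single point if $C$ is smooth. Stability of $C$ and $k\ge4$ give
$$\deg L|_X\ge2h+|Z|\qquad\text{and}\qquad\deg L|_X\ge3h-2+2|Z|.\tag{4.2}$$

**Lemma 4.2.** *Prescribe reduced fibers over $Z$ for spectral curves $Y_1,\dots,Y_t\subset\operatorname{Tot}(L|_X)$ of given positive degrees, with no point lying on three of them. The tuples with these fibers form a non-empty affine space. For a general tuple, the $Y_i$ are smooth and connected, any two of them meet, and their union is nodal.*

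*Proof.* By (4.2), each $L^i(-Z)$ with $i\geq1$ is globally generated and has no $H^1$. This gives the first claim.

Varying the last coefficient of the equation of $Y_i$ moves it without base points away from $Z$, and moves its tangent directions over $Z$. So smoothness and transversality follow from Bertini's theorem. Since $\deg L|_X>0$, we have $h^0(\mathcal O_{Y_i})=1$ and $Y_i\cdot Y_j>0$. ∎

**Proposition 4.3.** *Let $E\in\mathcal H^\chi(\mathbb C)$, and let $A\subset E$ be saturated, possibly zero, with $\operatorname{Hom}(A,E/A)=0$. Then $E$ is a limit of objects on the same curve $C$ which lie over $\mathcal B^\circ$ and have a subobject of class $[A]$.*

*Proof.* Let $\tilde E$ be $\nu^*E$ modulo torsion, let $\tilde A\subset\tilde E$ be the Higgs subbundle generated by $A$, and let $\tilde Q=\tilde E/\tilde A$. At a node with branches $x,x'$ there are surjections of vector spaces $\tilde E_x\to N\leftarrow\tilde E_{x'}$, and $E\subset\nu_*\tilde E$ consists of the sections whose two images in $N$ agree. Moreover $A=E\cap\nu_*\tilde A$.

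On each $X$, refine $\tilde A\subset\tilde E$ to a filtration $F_\bullet$ with slope-stable Higgs quotients $G_1,\dots,G_t$. We choose it so that the slopes are non-increasing within $\tilde A$ and within $\tilde Q$. Trivialize the filtered bundle along $Z$, and trivialize $L$ at the images of these points in $C$.

Let $\mathcal D$ be the stack of filtered Higgs bundles on $\tilde C$ with such a framing. Evaluating the Higgs field gives a map
$$\operatorname{ev}:\mathcal D\to\prod_x\mathfrak p_x,$$
where $\mathfrak p_x$ is the algebra of endomorphisms preserving the flag at $x$. Let $W\subset\prod\mathfrak p_x$ be the locus where, at each node, $\phi_x$ and $\phi_{x'}$ induce the same endomorphism of $N$ and have the same characteristic polynomial. Gluing along the fixed maps to $N$ turns a point of $\operatorname{ev}^{-1}(W)$ into a point of $\mathcal H^\chi$ with a subobject of class $[A]$.

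**Step I: $\operatorname{ev}$ is smooth at the given point.** The obstructions lie in $\mathbb H^2$ of the complex $\mathcal End_F(\tilde E)(-Z)\to\mathcal End_F(\tilde E)\otimes L(-Z)$. This complex is a successive extension of the analogous complexes for $\mathcal Hom(G',G)$. Here $(G,G')$ is either $(\tilde A,\tilde Q)$, or a pair $(G_i,G_j)$ with $i\le j$ and both terms in $\tilde A$ or both in $\tilde Q$.

By Serre duality, the $\mathbb H^2$ of such a piece is dual to $\operatorname{Hom}(G\otimes M,G')$, where $M=L\otimes\omega_X^{-1}(-Z)$. For $(G_i,G_j)$ this group vanishes by slopes, since $\deg M>0$.

For $(\tilde A,\tilde Q)$, note that $M(-Z)$ has a non-zero section by (4.2). A non-zero map $\tilde A\otimes M\to\tilde Q$ on $X$, extended by zero, would therefore give a non-zero composite
$$A\subset\nu_*\tilde A\to\nu_*\tilde Q(-Z)\subset E/A.$$
This is excluded by hypothesis.

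Omitting the pieces with $i=j$, the same argument proves a second statement: any deformation of the framed $G_i$ with constant Higgs field along $Z$ lifts to $\mathcal D$, with $\operatorname{ev}$ constant. Both statements, and the stability of the $G_i$, persist at nearby points.

**Step II: tuples with distinct eigenvalues are dense in $W$.** This is clear if $C$ is smooth. At a node, the two flags and the maps to $N$ form a representation of a quiver of type $A$, and $(\phi_x,\phi_{x'})$ is an endomorphism of it. Choose a Borel subgroup of the automorphism group whose Lie algebra contains this endomorphism. Choose a maximal torus in it, with Lie algebra $\mathfrak t$.

The torus splits the representation into indecomposables, and these have dimension at most one at each vertex. So the eigenvalues of $\phi_x$ are the $\mathfrak t$-coordinates of the endomorphism, indexed by the summands that are non-zero at $x$. The same holds at $x'$.

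The characteristic polynomials agree. So the summands occurring only at $x$ can be paired with those occurring only at $x'$ in a way that preserves eigenvalues. Add a small general element of $\mathfrak t$ whose coordinates agree on each pair. The result lies in $W$ and has distinct eigenvalues.

**Step III: conclusion.** Smooth maps are universally open. By Steps I and II, we may therefore assume that the eigenvalues along $Z$ are distinct. The spectral curve $Y_i$ of $G_i$ is then reduced, and $G_i$ is a simple rank one torsion-free sheaf on it.

By Fact 4.1(3), we can deform $G_i$ to a line bundle on $Y_i$. We then deform the $Y_i$, together with these line bundles, to general curves with the same fibers over $Z$. The Higgs fields along $Z$ stay in fixed regular semisimple conjugacy classes, so suitable framings keep them constant. By Step I these deformations lift to $\operatorname{ev}^{-1}(W)$. By Lemma 4.2, the result lies over $\mathcal B^\circ$. ∎

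Taking $A=0$ and using flatness over $\mathcal B^\circ$, we obtain:

**Corollary 4.4.** *The stack $\mathcal H^\chi$ is irreducible.*

### 4.2. Collision of eigenvalues

Let $\mathcal U$ be a fine compactified universal Hitchin system. By Corollary 4.4 and properness, it surjects onto $\mathcal B$, and its fibers are connected by Stein factorization. Its restriction to $\mathcal B^\circ$ is a fine compactified Jacobian. Let $\mathfrak s$ be as in Fact 4.1(1). For a subcurve $Y\subset\Sigma_b$, let $m(Y)$ record its degrees over the components of $C$.

**Proposition 4.5.** *For $b\in\mathcal B^\circ$ and $Y\subset\Sigma_b$ biconnected, $\mathfrak s_Y$ depends only on the type of $m(Y)$.*

*Proof.* Fix a weighted stable graph $(\Gamma,m)$. For each half-edge $x$ at a vertex $v$, fix a subset $I_x\subset\{1,\dots,r\}$ of size $m_v$. For an edge $e=\{x,x'\}$ put $j_e=|I_x\cap I_{x'}|$. Let $S(\Gamma,m,j)$ parametrize:

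- stable curves $C_v$, possibly singular, glued according to $\Gamma$;
- for each edge $e$, points $\lambda^e_1,\dots,\lambda^e_r$ in the fiber of $L$ at the corresponding node;
- spectral curves $Y_v,Y'_v$ over $C_v$, of degrees $m_v$ and $r-m_v$, whose fibers at a half-edge $x$ of $e$ consist of the $\lambda^e_i$ with $i\in I_x$ and with $i\notin I_x$ respectively.

Up to relabeling, this space depends only on $(\Gamma,m,j)$. For $i\geq1$, the bundle $L^i|_{C_v}$ twisted down by the gluing points is $\omega_{C_v}$ tensored with an ample line bundle, so it has no $H^1$. Thus $S(\Gamma,m,j)$ is an iterated affine bundle over a product of moduli stacks of stable curves. In particular it is irreducible.

It maps to $\mathcal B$, and it carries the subcurve $Y=\bigcup Y_v$. Whether $Y$ is biconnected at a point over $\mathcal B^\circ$ depends only on $(\Gamma,m,j)$. When it is, $\mathfrak s_Y$ takes a constant value $\mathfrak s(\Gamma,m,j)$ over $\mathcal B^\circ$, by invariance under specialization. Every pair $(b,Y)$ occurs in such a space, with $\Gamma$ the dual graph of $C$.

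**Claim.** *Let $e=\{x,x'\}$ join $v$ and $w$, and suppose $j_e<\min(m_v,m_w)$. Let $j^+$ be obtained by increasing $j_e$ by one. If $Y$ is biconnected for $j$, then it is biconnected for $j^+$, and $\mathfrak s(\Gamma,m,j^+)=\mathfrak s(\Gamma,m,j)$.*

Choose $\alpha\in I_x\setminus I_{x'}$ and $\beta\in I_{x'}\setminus I_x$. Replacing $\beta$ by $\alpha$ in $I_{x'}$ produces $j^+$. The spaces $S=S(\Gamma,m,j)$ and $S^+=S(\Gamma,m,j^+)$ share the divisor $\lambda^e_\alpha=\lambda^e_\beta$. Let $s_0$ be a general point of this divisor. By Lemma 4.2, at $s_0$ the curves $Y_u$ and $Y'_u$ are smooth and transverse for every vertex $u$.

Near $s_0$, in both $S$ and $S^+$, glue the curves $Y_u\cup Y'_u$ at all the points over the nodes *except* $\lambda^e_\alpha$ and $\lambda^e_\beta$. We get two equisingular families $\Sigma'$ of nodal curves, with the same fiber at $s_0$. Each has a finite map to $\Sigma$ which is an isomorphism away from the fiber over $e$.

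Over $S$, the two omitted nodes joined $Y$ to $Y^c$. So $Y$ and $Y^c$ remain connected in $\Sigma'$, which gives the first part of the Claim. They still meet in $\Sigma'$, because $0<m_v<r$.

Take a general arc in $S$ centered at $s_0$. On its geometric generic fiber, choose a spanning tree of the dual graph of $\Sigma'$ with a single edge between $Y$ and $Y^c$. Fact 4.1(2) gives a sheaf $I\in\mathcal U$ which is pushed forward from $\Sigma'$ and satisfies (4.1).

After a base change, $I$ extends to a family in $\mathcal U$. This family has depth two at the closed points of the special fiber, so the action of $\mathcal O_{\Sigma'}$ extends to it. The limit is therefore pushed forward from a rank one torsion-free sheaf $I_0$ on $\Sigma'_{s_0}$. The sheaf $(I_0)_Y$ is the flat limit of $I_Y$ modulo torsion, so
$$\chi((I_0)_Y)\le\mathfrak s(\Gamma,m,j).$$

Now $I_0$ is a line bundle on a partial normalization of $\Sigma'_{s_0}$. It therefore extends along the equisingular family over $S^+$, with $\chi(I_Y)$ constant. By openness, the general member of this extension lies in $\mathcal U$. Hence $\mathfrak s(\Gamma,m,j^+)\le\mathfrak s(\Gamma,m,j)$. The same inequality holds for $Y^c$, and axiom 1 forces equality. The Claim is proved.

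By the Claim, we may assume that every $j_e$ is maximal. At an edge whose endpoints have the same weight, we then have $I_x=I_{x'}$. So the curves $Y_v$ glue to a spectral curve across that node, and so do the $Y'_v$. Our pair $(b,Y)$ is therefore a point of the space $S$ attached to the type of $m$ with maximal $j$. This space depends only on the type. ∎

### 4.3. Proof of Theorem B

**Step I: $\mathfrak s$ defines a V-function.** Let $\mathbf r=m_1+\dots+m_t$ on a stable graph, with $t\in\{2,3\}$ and all $m_i$ biconnected. Take a curve $C$ with this dual graph. Over each node, joining $v$ and $w$ say, choose $r$ distinct points. Color them on the branch $v$ so that color $i$ is used $m_i(v)$ times, and likewise on the branch $w$. Do this so that $\min(m_i(v),m_i(w))$ points have color $i$ on both branches.

Lemma 4.2 gives $b\in\mathcal B^\circ$ with $\Sigma_b=Y_1\cup\dots\cup Y_t$, where $Y_i$ passes through the points of color $i$ and $m(Y_i)=m_i$. Each $Y_i$ is connected.

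For $t=3$, any two of them meet. Consider $Y_1$ and $Y_2$. They meet if the supports of $m_1$ and $m_2$ share a vertex. Otherwise some edge joins the two supports, since $m_3^c$ is connected. If no point over that node had colors $(1,2)$, then one point would have colors $(1,3)$ and another $(3,2)$. This contradicts the choice made for color $3$.

So all the $Y_i$ are biconnected. By Proposition 4.5 and Fact 4.1(1), the rule $\sigma(m(Y))=\mathfrak s_Y$ defines a V-function on all of $\mathbb D^r_{g,n}$.

**Step II: $\mathcal U=\mathcal H(\sigma)$.** Over $\mathcal B^\circ$ we have $\mathcal H(\sigma)\subseteq\mathcal U$ by definition. Both are proper after rigidification, and $\mathcal U$ is irreducible. So they agree over $\mathcal B^\circ$.

Suppose that some $E\in\mathcal U$ is not $\sigma$-stable. Take $A\subset E$ as in Lemma 3.1(2). By Proposition 4.3 and openness, $\mathcal U$ contains an object over $\mathcal B^\circ$ with a non-zero subobject of class $[A]\in P$. That object is $\sigma$-stable, which contradicts Lemma 3.1(1). Hence $\mathcal U\subseteq\mathcal H(\sigma)$, and equality follows again from properness and irreducibility.

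**Step III: uniqueness.** Suppose $\mathcal U=\mathcal H(\sigma')$. The sheaves in (4.1) show that $\sigma\ge\sigma'$, and axiom 1 then gives $\sigma=\sigma'$. ∎

## 5. Cohomological invariance

In this section $g\ge2$ and $k\ge1$, and we prove Theorem C.

A *Gieseker Higgs bundle* consists of a curve $c:\hat C\to C$, obtained by inserting chains of rational curves at some nodes, a rank $r$ vector bundle $V$ on $\hat C$, and a map $\psi:V\to V\otimes c^*L$. One requires that $\det V$ be $c$-ample, that $c^*c_*V\to V$ be surjective, and that $c_*V$ be torsion-free.

Push-forward along $c$ is a proper schematic morphism to $\mathcal H^\chi$. This is proved in [DH, §2] for $k=1$, and the proof uses only that the twisting line bundle is pulled back from $C$.

We define $G(\sigma)$ as the rigidification of the preimage of $\mathcal H(\sigma)$. By Theorem A, the map $h_\sigma:G(\sigma)\to\mathcal B$ is proper, surjective and representable. Over $\mathcal B^{\rm sm}$ it is a component of the relative Picard scheme of $\Sigma$. So over $\mathcal B^{\rm sm}$ there is a natural isomorphism
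$$K_{G(\sigma)}\cong h_\sigma^*(K_{\mathcal B}\otimes\lambda),\tag{5.1}$$
where $\lambda$ is the determinant of the Hodge bundle of $\Sigma/\mathcal B$.

**Proposition 5.1.** *The stack $G=G(\sigma)$ is smooth, the preimage of $\mathcal B^{\rm sm}$ is dense in it, and (5.1) extends to an isomorphism on all of $G$.*

*Proof.* Let $\mathfrak M$ be the smooth stack of the curves $\hat C$. Deformations of $(V,\psi)$ relative to $\mathfrak M$ are governed by the complex $\mathcal K=[\mathcal EndV\to\mathcal EndV\otimes c^*L]$.

The group $\mathbb H^2(\mathcal K)$ is dual to $\operatorname{Hom}(V\otimes c^*N,V)$, where $N=L\otimes\omega_C^{-1}$. The latter injects into $\operatorname{Hom}(c_*V\otimes N,c_*V)$. By Corollary 3.2 it vanishes, unless $k=1$ and $n=0$. In that case it consists of the scalars, and the trace identifies the obstruction with that of $(\det V,\operatorname{tr}\psi)$. This obstruction vanishes, because the Hodge bundle commutes with base change.

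Thus $G$ is smooth over $\mathfrak M$, and its part over $\mathcal M_{g,n}$ is dense. By Proposition 2.2, the fiber over a smooth curve is the usual coprime moduli space of stable Higgs bundles. Its Hitchin map is flat, by [DH] for $k=1$ and by [CL] when $\deg L>2g-2$. This proves the density statement.

We next show that a power of $K_G$ is pulled back from $\overline{\mathcal M}_{g,n}$. The map $\mathfrak M\to\overline{\mathcal M}_{g,n}$ is log étale, and the boundary pulls back to the reduced boundary. So $K_{\mathfrak M}$ is a pull-back. Up to pull-backs, $K_{G/\mathfrak M}$ is the determinant of cohomology of $\mathcal K$. Since $c_1(\mathcal EndV)=0$, Grothendieck–Riemann–Roch shows that its rational first Chern class is $r^2$ times that of the determinant of cohomology of $[\mathcal O\to L]$. This is also a pull-back.

Now work on a small smooth chart $B\to\mathcal B$. There is a nowhere vanishing section $\Omega$ of $K_G^{\otimes d}$ for some $d>0$. Let $\theta$ be the volume form over $B^{\rm sm}$ given by (5.1) and a generator of $K_B\otimes\lambda$. Then $\Omega=f\theta^d$ for a unit $f$ on $B^{\rm sm}$. It suffices to show that $f$ is a unit at every codimension one point of $B$.

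Suppose that $\Sigma_b$ is reduced with planar singularities. By Fact 4.1(3) and openness, it carries a $\sigma$-stable line bundle. Near that point, $G$ is the relative Picard space of $\Sigma$. This space is smooth over $B$, with relative canonical bundle pulled back from $\lambda$. So $f$ is a unit at $b$.

It remains to check that this covers all points of codimension one. This is clear for $r=1$, so let $r\ge2$. Then $L^r$ is globally generated. Hence, over the generic point of a boundary divisor, the general spectral curve is étale over the node, and so it is reduced with planar singularities.

Over a smooth curve $C$, suppose that the non-reduced spectral curves contained a divisor of the Hitchin base. For general $x\in C$, this divisor would equal the irreducible hypersurface where the discriminant vanishes at $x$. But that hypersurface contains reduced curves $y^r=a_r$, with $a_r\ne0$ and $a_r(x)=0$. This is a contradiction. ∎

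*Proof of Theorem C.* Let $B\to\mathcal B$ be the bundle of bases of $H^0(C,(\omega^{\log})^{\otimes3})$. Then $B$ is a smooth variety, and it is a torsor over $\mathcal B$ under a general linear group. Let $h_i:G_i\to B$ be the pull-back of $h_{\sigma_i}$, and let $\chi_i$ be the characteristic of $\sigma_i$. Spread out these data, together with the isomorphisms of Proposition 5.1, over a smooth finitely generated $\mathbb Z$-algebra.

**Step I: the fibers have the same number of points.** Take an $\mathbb F_q$-point of this algebra and lift it to $\mathcal O=W(\mathbb F_q)$, with fraction field $F$. Let $b\in B(\mathbb F_q)$, and choose generators of $K_B$ and $\lambda$ near $b$. By Proposition 5.1, they define a nowhere vanishing volume form on $G_i$ near the fiber over $b$.

Every residue disc of $G_i$ has volume $q^{-\dim G_i}$. By properness and Fubini's theorem,
$$\#h_i^{-1}(b)(\mathbb F_q)=q^{\dim G_i}\int_a\operatorname{vol}\Big(\operatorname{Pic}^{\chi_i+\gamma-1}_{\Sigma_a}(F)\Big)\,da.\tag{5.2}$$
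Here $\gamma$ is the genus of the spectral curves, and $a$ runs over the points of $B(\mathcal O)$ that reduce to $b$ and whose spectral curve $\Sigma_a/F$ is smooth. The omitted points form a set of measure zero in $G_i(\mathcal O)$, by the density statement in Proposition 5.1.

The integrand equals $\operatorname{vol}(\operatorname{Pic}^0_{\Sigma_a}(F))$ if the torsor has an $F$-point, and it is $0$ otherwise. The degrees $d$ with $\operatorname{Pic}^d_{\Sigma_a}(F)\ne\emptyset$ form a subgroup $\rho\mathbb Z$, where $\rho$ is the period of $\Sigma_a$.

By Lichtenbaum's theorem [Lic], the period of a genus $\gamma$ curve over a $p$-adic field divides $\gamma-1$. So the torsor has a point if and only if $\rho$ divides $\chi_i$.

Pulling back $\mathcal O(p_1)$ or $\omega_C$ shows that $\rho$ divides $r$ if $n\ge1$, and divides $r(2g-2)$ if $n=0$. By Proposition 2.2, $\rho$ is therefore prime to $\chi_i$. So the torsor has a point if and only if $\rho=1$. This condition does not involve $i$, so (5.2) is independent of $i$.

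**Step II: the direct images.** Over a finite field, the complexes $Rh_{i*}\overline{\mathbb Q}_\ell$ are pure of weight zero, because $G_i$ is smooth and $h_i$ is proper. (See [BBD], and [Sun] for algebraic spaces and stacks.) By Step I, they have the same Frobenius traces over all finite extensions.

Weights separate their perverse cohomology sheaves. By Chebotarev's theorem, these sheaves have isomorphic semisimplifications in each degree. They are geometrically semisimple, so they are geometrically isomorphic. By [BBD, §6], the same holds over $\mathbb C$.

The map $B\to\mathcal B$ is smooth with connected fibers, so pull-back is fully faithful on perverse sheaves. The isomorphisms therefore descend to $\mathcal B$, and the decomposition theorem gives $Rh_{\sigma_1*}\mathbb C\cong Rh_{\sigma_2*}\mathbb C$. Taking cohomology gives the filtered isomorphism of modules over $H^*(\mathcal B)=H^*(\overline{\mathcal M}_{g,n})$.

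**Step III: Hodge numbers.** By Step I and Katz's theorem [Kat], $G_1$ and $G_2$ have the same Hodge–Deligne polynomial. Dividing by that of the general linear group, the same holds for $G(\sigma_1)$ and $G(\sigma_2)$.

Scaling the Higgs field preserves $\sigma_i$-stability and contracts $\mathcal B$ onto its zero section. So the smooth stack $G(\sigma_i)$ has the same cohomology as the preimage of the zero section, which is proper. Its cohomology is therefore pure, and the Hodge–Deligne polynomial determines its Hodge numbers. ∎

**Remark 5.2.** Let $r\ge2$, and let $b$ be a general point of $\mathcal B$ over a boundary divisor of reducible curves. Then $\Sigma_b$ consists of two smooth components meeting at $r$ nodes, so $h_\sigma^{-1}(b)$ has at least $r$ components of dimension $\gamma$. The local system $R^{2\gamma}h_{\sigma*}\mathbb C$ on $\mathcal B^{\rm sm}$ has rank one. Hence $Rh_{\sigma*}\mathbb C$ has summands supported over the boundary. Theorem C shows that these summands are also independent of $\sigma$.

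## References

[BBN] V. Balaji, P. Barik, D. S. Nagaraj, *A degeneration of moduli of Hitchin pairs*, arXiv:1308.4490.

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[Cap] L. Caporaso, *A compactification of the universal Picard variety over the moduli space of stable curves*, J. Amer. Math. Soc. 7 (1994).

[COW] F. Carocci, G. Orecchia, D. Wyss, *BPS invariants from $p$-adic integrals*, Compos. Math. 160 (2024).

[CL] P.-H. Chaudouard, G. Laumon, *Un théorème du support pour la fibration de Hitchin*, Ann. Inst. Fourier 66 (2016).

[DH] R. Donagi, A. Fernandez Herrero, *The meromorphic Hitchin fibration over stable pointed curves: moduli spaces*, arXiv:2411.16912.

[FPV] M. Fava, N. Pagani, F. Viviani, *A complete classification of modular compactifications of the universal Jacobian*, arXiv:2603.05455.

[FPV1] M. Fava, N. Pagani, F. Viviani, *A new class of compactified Jacobians for families of reduced curves*, preprint.

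[FHWZ] A. Fernandez Herrero, D. Weißmann, X. Zhang, *There are no exotic compact moduli of sheaves on a curve*, arXiv:2504.11155.

[GWZ] M. Groechenig, D. Wyss, P. Ziegler, *Mirror symmetry for moduli spaces of Higgs bundles via $p$-adic integration*, Invent. Math. 221 (2020).

[HL] D. Huybrechts, M. Lehn, *The geometry of moduli spaces of sheaves*, 2nd ed., Cambridge Univ. Press (2010).

[KP] J. L. Kass, N. Pagani, *The stability space of compactified universal Jacobians*, Trans. Amer. Math. Soc. 372 (2019).

[Kat] N. Katz, appendix to T. Hausel, F. Rodriguez-Villegas, *Mixed Hodge polynomials of character varieties*, Invent. Math. 174 (2008).

[Lan] S. Langton, *Valuative criteria for families of vector bundles on algebraic varieties*, Ann. of Math. 101 (1975).

[Lic] S. Lichtenbaum, *Duality theorems for curves over $p$-adic fields*, Invent. Math. 7 (1969).

[Mel] A. Mellit, *Poincaré polynomials of moduli spaces of Higgs bundles and character varieties (no punctures)*, Invent. Math. 221 (2020).

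[MRV] M. Melo, A. Rapagnetta, F. Viviani, *Fine compactified Jacobians of reduced curves*, Trans. Amer. Math. Soc. 369 (2017).

[MSV] L. Migliorini, V. Shende, F. Viviani, *A support theorem for Hilbert schemes of planar curves, II*, Compos. Math. 157 (2021).

[PT] N. Pagani, O. Tommasi, *Stability conditions for line bundles on nodal curves*, Forum Math. Sigma 12 (2024).

[Pan] R. Pandharipande, *A compactification over $\overline M_g$ of the universal moduli space of slope-semistable vector bundles*, J. Amer. Math. Soc. 9 (1996).

[PPSW] R. Pandharipande, D. Petersen, J. Schmitt, S. Wood, *Universal compactified Jacobians: cohomological invariance and boundary combinatorics*, arXiv:2604.18377.

[Sim] C. Simpson, *Moduli of representations of the fundamental group of a smooth projective variety I*, Publ. Math. IHÉS 79 (1994).

[Sun] S. Sun, *Decomposition theorem for perverse sheaves on Artin stacks over finite fields*, Duke Math. J. 161 (2012); *Generic base change, Artin's comparison theorem, and the decomposition theorem for complex Artin stacks*, J. Algebraic Geom. 26 (2017).

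[Viv] F. Viviani, *On the classification of fine compactified Jacobians of nodal curves*, arXiv:2310.20317.
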